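\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{cite}
\usepackage{url}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ot}{\leftarrow}
\newcommand{\nil}{{\rm nil}}
\newcommand{\cE}{\mathcal{E}}
\SetKwInput{KwInput}{Input}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title{An ${\rm O}(mn)$-Time Certifying Algorithm\\ for Linear Programming Problems\\ with Gainfree Leontief Substitution Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
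\maketitle

\begin{abstract}
Linear programming (LP) problems with gainfree Leontief substitution systems generalize the shortest path problem to directed hypergraphs, and their duals include unit Horn systems.
For an $m\times n$ constraint matrix, Jeroslow, Martin, Rardin, and Wang solved these problems in ${\rm O}(m^2n)$ time, and Kimura and Makino gave an ${\rm O}(m^3n)$-time algorithm that also certifies infeasibility and unboundedness.
We give a deterministic combinatorial algorithm that certifies every outcome in ${\rm O}(mn)$ time.
This is linear in the number of entries of the matrix, and it is optimal in terms of $m$ and $n$.
In particular, the linear and integer feasibility of unit Horn systems can be decided and certified within the time bound of the Bellman--Ford algorithm for difference constraints.
We also show that the integer version of the dual problem is strongly NP-complete, which answers a question of Kimura and Makino.
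\end{abstract}

\section{Introduction}
\label{sec:introduction}

A matrix $A\in\mathbb{R}^{m\times n}$ is \emph{Leontief} if no column has two positive entries.
If in addition $\bs{b}\ge\bs{0}$, then
\[
A\bs{x}=\bs{b},\qquad \bs{x}\ge\bs{0}
\]
is a \emph{Leontief substitution system}.
Such systems describe economies in which each process makes at most one good from other goods~\cite{Dan55}.
Jeroslow, Martin, Rardin, and Wang~\cite{JMR92} viewed them as flow problems on directed hypergraphs and singled out the \emph{gainfree} systems, in which flow cannot grow by going around a cycle.
They solved linear programming (LP) problems over gainfree systems in ${\rm O}(m^2n)$ time by value iteration.

The dual constraints $A^T\bs{y}\le\bs{c}$ form a \emph{Horn system} of $n$ inequalities in $m$ variables.
The system is \emph{unit-positive Horn} if $A$ is integral and its positive entries equal one, and \emph{unit Horn} if all entries of $A$ lie in $\{0,\pm1\}$.
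It is a \emph{difference constraint (DC) system} if every inequality has the form $y_i-y_{i'}\le c_j$.
In all three cases $A$ is gainfree.
The Bellman--Ford algorithm~\cite{Bel58,For56} solves DC systems in ${\rm O}(mn)$ time.
For unit Horn systems, Chandrasekaran and Subramani~\cite{ChS13} obtained ${\rm O}(m^2n)$ time; see also~\cite{SuW11}.
The extra factor $m$ arises because each of the $m$ passes evaluates $n$ inequalities, and an inequality can have $m$ terms.

An algorithm is \emph{certifying} if its answer comes with a proof that is easy to check~\cite{MMN11}.
The algorithm of~\cite{JMR92} is certifying when an optimal solution exists.
Gupta~\cite{Gup14} asked for combinatorial certifying algorithms for unit and unit-positive Horn systems.
Kimura and Makino~\cite{KiM23} answered this with an ${\rm O}(m^3n)$-time certifying algorithm for all LP problems with gainfree Leontief substitution systems.
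Their algorithm runs value iteration from a symbolic large number $M$ and stores, with each value, a vector that records how the value was derived.
Wojciechowski and Subramani~\cite{WoS24} also gave a certifying algorithm for unit Horn systems.

Very recently, a strongly polynomial algorithm for general LP problems was announced by OpenAI~\cite{OAI26}, and the preprint~\cite{SPLP26} gives one that returns certificates after ${\rm O}(m^2n+m^{50})$ operations.
To our knowledge, no strongly polynomial bound of the form ${\rm O}(m^{2-\varepsilon}n)$ with $\varepsilon>0$ was known for gainfree Leontief substitution systems, even for the feasibility of unit Horn systems without certificates.
Table~\ref{tab:bounds} compares the bounds.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Reference & Problem class & Time & Certified outcomes\\
\hline
Jeroslow et al.~\cite{JMR92} & gainfree Leontief & ${\rm O}(m^2n)$ & optimality\\
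Kimura and Makino~\cite{KiM23} & gainfree Leontief & ${\rm O}(m^3n)$ & all\\
Preprint~\cite{SPLP26} & general LP & ${\rm O}(m^2n+m^{50})$ & all\\
This paper & gainfree Leontief & ${\rm O}(mn)$ & all\\
\hline
\end{tabular}
\caption{Strongly polynomial bounds for an $m\times n$ constraint matrix.}
\label{tab:bounds}
\end{table}

\paragraph{Our contribution}
We give a deterministic combinatorial ${\rm O}(mn)$-time certifying algorithm for LP problems with gainfree Leontief substitution systems (Theorem~\ref{thm:main}).
This improves the bound of~\cite{KiM23} by a factor of $m^2$, and the bounds of~\cite{JMR92,ChS13} by a factor of $m$.
The bound is optimal, since every algorithm must inspect $\Omega(mn)$ entries of $A$ in the worst case (Proposition~\ref{prop:lower}).
When the dual is infeasible, the certificate identifies a minimal infeasible subsystem.
Gainfreeness need not be known in advance: on an arbitrary Leontief substitution system, the algorithm either solves the problem or exhibits a cycle of gain greater than one.

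The new idea is to limit the rate at which an inequality learns about changes of its variables.
Each inequality keeps a first-in first-out queue of the variables whose current values it has not read, and it serves only four entries of this queue per round.
A round then costs ${\rm O}(n)$ amortized time, however dense $A$ is.
The queues can be long, but $m$ rounds still suffice.
The reason is that the variables can be ordered so that the $i$th one is determined by an inequality in the preceding ones.
Once the first $k$ variables have their final values, fewer than $i-k$ variables can still enter the queue of that inequality.
We show that this forces the queue to be empty in round $i$, which is when the inequality is needed.

As a corollary, the integer feasibility of unit-positive Horn systems admits an ${\rm O}(mn)$-time certifying algorithm.
For general gainfree matrices, Kimura and Makino~\cite{KiM23} asked whether the integer version of the dual problem can be solved in pseudo-polynomial time.
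We show that it cannot unless ${\rm P}={\rm NP}$ (Theorem~\ref{thm:strong}).

\paragraph{Related work}
Several ingredients of our algorithm are taken from earlier work.
The hypergraph representation and the use of triangular bases come from~\cite{JMR92}, and the use of a symbolic $M$ to certify primal infeasibility comes from~\cite{KiM23}.
Keeping one running total per hyperarc is familiar from Horn satisfiability~\cite{DoG84}.
To detect cycles, we adapt Tarjan's subtree disassembly~\cite{Tar81,ChG99} from trees to acyclic hypergraphs.

Faster algorithms are known for some sparse special cases.
Let $N$ be the number of nonzero entries of $A$.
Shortest hyperpaths with nonnegative lengths can be computed in time nearly linear in $N$ by Knuth's extension of Dijkstra's algorithm~\cite{Knu77}; see~\cite{CCCC26} for a recent improvement.
For DC systems with real right-hand sides, the randomized shortest path algorithm of Hair, Li, Li, and Zhang~\cite{HLLZ26} takes $N^{1+{\rm o}(1)}$ time.
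The first result excludes negative lengths, and the second excludes hyperarcs with several tails.
We do not improve either of them.

\paragraph{Outline}
Section~\ref{sec:preliminaries} fixes the notation and introduces acyclic policies.
Section~\ref{sec:main} presents the algorithm and proves the main theorem.
Section~\ref{sec:discussions} contains the lower bound and the results on integer versions.
Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

Let $m,n\ge1$, let $A\in\mathbb{R}^{m\times n}$ be Leontief, and let $\bs{b}\in\mathbb{R}^m_{+}$ and $\bs{c}\in\mathbb{R}^n$.
As in~\cite{JMR92,KiM23}, the columns are assumed to be scaled so that every positive entry of $A$ equals one.
We study the \emph{primal} LP problem
\begin{align}
\label{eq:primal}
\text{minimize}\ \ \bs{c}^T\bs{x}\quad\text{subject to}\ \ A\bs{x}=\bs{b},\ \ \bs{x}\ge\bs{0},
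\end{align}
and its \emph{dual}
\begin{align}
\label{eq:dual}
\text{maximize}\ \ \bs{b}^T\bs{y}\quad\text{subject to}\ \ A^T\bs{y}\le\bs{c}.
\end{align}
By Farkas' lemma (see, e.g.,~\cite{Sch98}), problem~\eqref{eq:primal} is infeasible if and only if some $\bs{z}$ satisfies
\begin{align}
\label{eq:farkas-primal}
A^T\bs{z}\le\bs{0},\qquad \bs{b}^T\bs{z}>0,
\end{align}
and problem~\eqref{eq:dual} is infeasible if and only if some $\bs{r}$ satisfies
\begin{align}
\label{eq:farkas-dual}
A\bs{r}=\bs{0},\qquad \bs{r}\ge\bs{0},\qquad \bs{c}^T\bs{r}<0.
\end{align}
We use the same certificates as~\cite{KiM23}, one for each of the four possible outcomes:
\begin{description}
\item[(i)] both problems have optimal solutions: feasible $\bs{x}$ and $\bs{y}$ with $\bs{c}^T\bs{x}=\bs{b}^T\bs{y}$;
\item[(ii)] the primal is infeasible and the dual is unbounded: a solution $\bs{z}$ of~\eqref{eq:farkas-primal} and a feasible $\bs{y}$;
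\item[(iii)] the primal is unbounded and the dual is infeasible: a feasible $\bs{x}$ and a solution $\bs{r}$ of~\eqref{eq:farkas-dual};
\item[(iv)] both problems are infeasible: solutions $\bs{z}$ of~\eqref{eq:farkas-primal} and $\bs{r}$ of~\eqref{eq:farkas-dual}.
\end{description}
Arithmetic operations and comparisons have unit cost, and $N$ denotes the number of nonzero entries of $A$.

The hypergraph of the problem has the vertex set $V=\{1,\dots,m\}$ and a set $\cE$ of $n$ \emph{hyperarcs}, one for each column.
Let $\bs{a}_E$ be the column of $E\in\cE$, and let the \emph{length} $\ell(E)$ be the corresponding entry of $\bs{c}$.
The \emph{head} $h(E)$ is the row of the positive entry of $\bs{a}_E$, and $h(E)=\emptyset$ if there is none.
The set $T(E)$ of \emph{tails} consists of the rows of the negative entries, and we put $\gamma(E,u)=-a_E(u)>0$ for $u\in T(E)$.
In particular, $h(E)\notin T(E)$.
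Define
\[
f_E(\bs{y})=\ell(E)+\sum_{u\in T(E)}\gamma(E,u)\,y(u).
\]
With the convention $y(\emptyset)=0$, the dual constraint of $E$ reads $y(h(E))\le f_E(\bs{y})$.

\begin{definition}[Gainfreeness~\cite{JMR92}]
A \emph{directed cycle} is a sequence $v_1E_1v_2\cdots v_kE_kv_{k+1}$ such that $v_1,\dots,v_k$ are distinct, $v_{k+1}=v_1$, and $v_i\in T(E_i)$ and $h(E_i)=v_{i+1}$ for all $i$.
Its \emph{gain} is $1/\prod_{i=1}^k\gamma(E_i,v_i)$.
The matrix $A$ and the system are \emph{gainfree} if no directed cycle has gain greater than one.
\end{definition}

We compute with expressions $\alpha M+\beta$, where $\alpha,\beta\in\mathbb{R}$ and $M$ is a symbol.
They are stored as pairs $(\alpha,\beta)$ and ordered lexicographically.
We only add them and multiply them by reals, and the order is preserved by addition and by multiplication with positive reals.
For each $v\in V$ we introduce an \emph{artificial} hyperarc $F_v$ with head $v$, no tails, and length $M$.
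These hyperarcs do not belong to $\cE$.
Let $\hat A=(A\ \ I)$ and $\hat{\bs{c}}$ be the matrix and the length vector extended by them.

A \emph{policy} $p$ assigns to each $v\in V$ a hyperarc $p(v)\in\cE\cup\{F_v\}$ with head $v$.
Its digraph $D(p)$ has an arc $(u,v)$ of weight $\gamma(p(v),u)$ for every $v\in V$ and $u\in T(p(v))$.
The policy is \emph{acyclic} if $D(p)$ is.
The weight of a path is the product of the weights of its arcs.
For an acyclic $p$, let $G_p(u,v)\ge0$ be the total weight of the paths from $u$ to $v$ in $D(p)$, so that $G_p(v,v)=1$.

\begin{lemma}
\label{lem:policy}
Let $p$ be an acyclic policy.
\begin{description}
\item[(a)] There is a unique vector $\bs{y}^p$ with $y^p(v)=f_{p(v)}(\bs{y}^p)$ for all $v\in V$. The coefficients of $M$ in $\bs{y}^p$ are nonnegative.
\item[(b)] For $\bs{d}\in\mathbb{R}^V$, the equation $\hat A\hat{\bs{x}}=\bs{d}$ has a unique solution $\hat{\bs{x}}=\bs{x}^p(\bs{d})$ supported on $p(V)$. Its entry at $p(w)$ is $\sum_{v}G_p(w,v)d(v)$, and $\hat{\bs{c}}^T\bs{x}^p(\bs{d})=\bs{d}^T\bs{y}^p$.
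\item[(c)] For every vector $\bs{y}$ and every $v\in V$,
\begin{align}
\label{eq:difference}
y(v)-y^p(v)=\bigl(y(v)-f_{p(v)}(\bs{y})\bigr)+\sum_{u\in T(p(v))}\gamma(p(v),u)\bigl(y(u)-y^p(u)\bigr).
\end{align}
\end{description}
The vectors $\bs{y}^p$ and $\bs{x}^p(\bs{d})$ can be computed in ${\rm O}(m+n+N)$ time without division.
\end{lemma}

\begin{proof}
The columns of $\hat A$ indexed by $p(1),\dots,p(m)$ form the matrix $B=I-\Gamma$, where $\Gamma$ is the weighted adjacency matrix of $D(p)$.
Since $D(p)$ is acyclic, $B^{-1}=\sum_{k\ge0}\Gamma^k=G_p$.
Let $\hat{\bs{c}}_p$ be the vector of the lengths of $p(1),\dots,p(m)$.
The equations in (a) say $B^T\bs{y}^p=\hat{\bs{c}}_p$, so $\bs{y}^p=G_p^T\hat{\bs{c}}_p$.
The entries of $\bs{x}^p(\bs{d})$ on $p(V)$ form the vector $G_p\bs{d}$.
This gives (a) and (b), and (c) follows from (a).
In a topological order of $D(p)$, the matrix $B$ is triangular with unit diagonal, so both vectors are obtained by substitution.
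\end{proof}

\begin{definition}
Let $p$ be an acyclic policy and let $E\in\cE$.
We call $E$ \emph{violated} by $p$ if $y^p(h(E))>f_E(\bs{y}^p)$.
We call $E$ \emph{blocked} by $p$ if $h(E)=\emptyset$ or $D(p)$ has a path from $h(E)$ to a tail of $E$.
\end{definition}

If $E$ is not blocked, then replacing $p(h(E))$ by $E$ gives an acyclic policy.
Indeed, a new cycle would consist of an arc $(u,h(E))$ with $u\in T(E)$ and a path of $D(p)$ from $h(E)$ to $u$.

\section{Main algorithms}
\label{sec:main}

This section proves the following theorem.

\begin{theorem}[Main]
\label{thm:main}
The LP problems~\eqref{eq:primal} with gainfree Leontief substitution systems admit a deterministic strongly polynomial certifying algorithm that runs in ${\rm O}(mn)$ time.
It uses only additions, subtractions, multiplications, and comparisons, apart from at most one division to write down a dual feasible solution.
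If the Leontief substitution system is not gainfree, the algorithm returns within the same time either a correct certificate or a directed cycle of gain greater than one.
\end{theorem}

The algorithm has two parts.
Subsection~\ref{subsec:search} finds an acyclic policy that either violates no hyperarc or comes with a hyperarc that is both violated and blocked.
This part accounts for the running time and does not use gainfreeness.
Subsection~\ref{subsec:certificates} reads the certificates off such a policy.
The two parts are combined in Subsection~\ref{subsec:proof}.

\subsection{An algorithm for finding a policy}
\label{subsec:search}

Let $\cE'$ be the set of hyperarcs in $\cE$ that have a head.
\textsc{PolicySearch} (Algorithm~\ref{alg:search}) maintains an acyclic policy $p$ and a \emph{label} $y(v)$ for each vertex.
Each vertex is marked \emph{valid} or \emph{invalid}, and we will see that the valid vertices are those whose labels agree with $\bs{y}^p$.
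Each $E\in\cE'$ has a first-in first-out queue $Q(E)$ of its unread tails, and a sum $s(E)$ over the tails that it has read.
The list $L(u)$ holds the hyperarcs that have read $u$.
The coefficient $\gamma(E,u)$ is stored with the corresponding entry of $Q(E)$ or $L(u)$.
For an artificial hyperarc we regard the queue as always empty.

Before the label of $v$ is lowered, \textsc{Invalidate} (Algorithm~\ref{alg:invalidate}) withdraws the old label of $v$, and all labels derived from it, from the sums that contain them.
A hyperarc that has not read a label is not visited when the label changes again.
Hence the cost of withdrawals can be charged to readings.

We call an iteration of the loop in line~\ref{ln:round} a \emph{round}, and an iteration of the loop in line~\ref{ln:turn} a \emph{turn} of $E$.

\begin{algorithm}[t]
\caption{\textsc{PolicySearch}$(A,\bs{c})$}
\label{alg:search}
\KwInput{A Leontief matrix $A$ and a vector $\bs{c}$.}
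For each $v\in V$, set $p(v)\ot F_v$, $y(v)\ot M$, and $L(v)\ot\{E\in\cE' : v\in T(E)\}$, and mark $v$ valid.\\
For each $E\in\cE'$, let $Q(E)$ be empty and set $s(E)\ot f_E(\bs{y})$.\\
\For{$k=1,\dots,m$\label{ln:round}}{
  \For{$E\in\cE'$\label{ln:turn}}{
    \For{$j=1,2,3,4$\label{ln:read}}{
      \If{$Q(E)$ is nonempty}{
        Remove the front entry $u$ of $Q(E)$.\\
        \eIf{$u$ is valid}
          {$s(E)\ot s(E)+\gamma(E,u)y(u)$, and insert $E$ into $L(u)$.}
          {Append $u$ to the rear of $Q(E)$.}
      }
    }
    $v\ot h(E)$.\\
    \If{$Q(E)$ is empty and $s(E)<y(v)$\label{ln:test}}{
      \textsc{Invalidate}$(v)$.\\
      \If{$Q(E)$ is nonempty}{{\bf return} $(p,E)$.\label{ln:early}}
      Set $p(v)\ot E$ and $y(v)\ot s(E)$, and mark $v$ valid.\label{ln:update}
    }
  }
}
\eIf{$y(h(E))>f_E(\bs{y})$ for some $E\in\cE$\label{ln:final}}
  {{\bf return} $(p,E)$.}
  {{\bf return} $(p,\nil)$.}
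\end{algorithm}

\begin{algorithm}[t]
\caption{\textsc{Invalidate}$(u)$}
\label{alg:invalidate}
\If{$u$ is valid}{
  Mark $u$ invalid.\\
  \While{$L(u)$ is nonempty}{
    Remove a hyperarc $E'$ from $L(u)$.\\
    $s(E')\ot s(E')-\gamma(E',u)y(u)$, and append $u$ to the rear of $Q(E')$.\\
    \If{$p(h(E'))=E'$}{\textsc{Invalidate}$(h(E'))$.}
  }
}
\end{algorithm}

\begin{example}
\label{ex:run}
Let $m=3$, and let the hyperarcs, in the order of their turns, correspond to
\[
E_1:\ y_3\le y_1+y_2,\qquad E_2:\ y_2\le y_1-1,\qquad E_3:\ y_1\le 0,\qquad E_4:\ y_1\le y_3.
\]
Round 1: $E_2$ lowers $y_2$ to $M-1$. Then $E_3$ lowers $y_1$ to $0$, which makes vertex $2$ invalid. Now $Q(E_1)=(2,1)$ and $Q(E_2)=(1)$.\\
Round 2: $E_1$ reads vertex $1$ but cannot read vertex $2$. Then $E_2$ reads vertex $1$ and lowers $y_2$ to $-1$.\\
Round 3: $E_1$ reads vertex $2$ and lowers $y_3$ to $-1$. Then $E_4$ reads vertex $3$ and finds $s(E_4)=-1<y_1$.
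The call \textsc{Invalidate}$(1)$ reaches vertex $3$, which enters $Q(E_4)$ again.
The algorithm returns $(p,E_4)$ with $(p(1),p(2),p(3))=(E_3,E_2,E_1)$.
\end{example}

The rest of this subsection proves the following proposition.

\begin{proposition}
\label{prop:search}
For every Leontief matrix $A$ and every $\bs{c}$, \textsc{PolicySearch} runs in ${\rm O}(mn)$ time and returns an acyclic policy $p$ together with either
\begin{description}
\item[(a)] $\nil$, in which case no hyperarc of $\cE$ is violated by $p$, or
\item[(b)] a hyperarc $E\in\cE$ that is violated and blocked by $p$.
\end{description}
\end{proposition}

Three facts can be read from the pseudocode.
Labels never increase.
An invalid vertex becomes valid only in line~\ref{ln:update}, where its label strictly decreases.
A vertex is appended to a queue only while it is invalid.
We next establish the following invariants.
\begin{description}
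\item[(I1)] The policy $p$ is acyclic.
\item[(I2)] For $E\in\cE'$, the entries of $Q(E)$ are distinct tails of $E$. The list $L(u)$ contains $E$, once, if and only if $u\in T(E)\setminus Q(E)$. All vertices in $T(E)\setminus Q(E)$ are valid, and
\[
s(E)=\ell(E)+\sum_{u\in T(E)\setminus Q(E)}\gamma(E,u)y(u).
\]
\item[(I3)] If $w$ is valid, then $Q(p(w))$ is empty and $y(w)=f_{p(w)}(\bs{y})$.
\item[(I4)] If $w$ is invalid, then $y(w)\ge f_{p(w)}(\bs{y})$. Moreover, this inequality is strict or $p(w)$ has an invalid tail.
\end{description}

\begin{claim}
\label{cl:valid}
Suppose that {\rm (I1)--(I4)} hold.
Then every path of $D(p)$ that ends at a valid vertex consists of valid vertices.
Furthermore, $y(w)=y^p(w)$ if $w$ is valid, and $y(w)>y^p(w)$ if $w$ is invalid.
\end{claim}

\begin{proof}
If $w$ is valid, then all tails of $p(w)$ are valid by (I2) and (I3).
This gives the first statement.
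For the second, apply~\eqref{eq:difference} at $w$ and use induction along a topological order of $D(p)$.
If $w$ is valid, all terms on the right-hand side vanish.
If $w$ is invalid, all terms are nonnegative, and one is positive by (I4).
\end{proof}

\begin{lemma}
\label{lem:invariants}
The invariants {\rm (I1)--(I4)} hold after the initialization and after every completed turn.
If the algorithm returns $(p,E)$ in line~\ref{ln:early}, then $p$ is acyclic and $E$ is violated and blocked by $p$.
\end{lemma}

\begin{proof}
The invariants hold after the initialization.
Suppose that they hold at the start of a turn of $E$, and let $v=h(E)$.
The loop in line~\ref{ln:read} preserves (I2), leaves an empty queue empty, and changes neither labels, marks, nor $p$.
So it preserves all the invariants.
Assume that the test in line~\ref{ln:test} succeeds, since otherwise the turn is over.
Then all tails of $E$ are valid and $s(E)=f_E(\bs{y})<y(v)$.

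Let $S$ be the set of vertices that are valid at this moment and reachable from $v$ in $D(p)$.
By Claim~\ref{cl:valid}, $S$ is empty if $v$ is invalid, and every path from $v$ to a vertex of $S$ lies in $S$.
The call \textsc{Invalidate}$(v)$ invalidates exactly the vertices of $S$.
Indeed, the recursion only follows arcs of $D(p)$.
It follows every arc $(u,w)$ with $u,w\in S$, because $p(w)\in L(u)$ by (I2) and (I3).

After the call, (I2) holds, since each $u\in S$ has been removed from all sums and put into the corresponding queues.
Invariant (I3) holds, since a vertex $w$ that is still valid has no tail of $p(w)$ in $S$.
Invariant (I4) holds for all invalid vertices other than $v$: for $w\in S\setminus\{v\}$ we have $y(w)=f_{p(w)}(\bs{y})$, and $p(w)$ has a tail in $S$.

The queue $Q(E)$ is now nonempty if and only if $T(E)\cap S\neq\emptyset$.
As all tails of $E$ were valid, this holds if and only if $E$ is blocked by $p$.
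In that case $S\ne\emptyset$, so $v$ was valid before the call.
Claim~\ref{cl:valid}, applied before the call to $v$ and the tails of $E$, gives $f_E(\bs{y}^p)=f_E(\bs{y})<y(v)=y^p(v)$.
Thus $E$ is violated, which proves the statement about line~\ref{ln:early}.

Otherwise $E$ is not blocked, and line~\ref{ln:update} preserves (I1).
Just before this line $v$ is invalid.
Hence its label occurs in no sum, and $v$ is not a tail of $p(w)$ for any valid $w$.
Lowering $y(v)$ therefore preserves (I2), and it preserves (I3) for all $w\ne v$.
For $v$ itself, (I3) holds by the assignment, because $v\notin T(E)$.
Finally, let $w\ne v$ be invalid.
If $v\notin T(p(w))$, the conditions in (I4) for $w$ are unaffected.
If $v\in T(p(w))$, then $f_{p(w)}(\bs{y})$ strictly decreases, so the inequality in (I4) is strict afterwards.
\end{proof}

The next claim is the reason why four readings per turn are enough.

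\begin{claim}
\label{cl:queue}
Let $v_1,\dots,v_m$ be an ordering of $V$, let $1\le i\le m$, and let $E\in\cE'$ satisfy $T(E)\subseteq\{v_1,\dots,v_{i-1}\}$.
Suppose that the algorithm completes round $i-1$ and that, for each $j<i$, the vertex $v_j$ is not appended to $Q(E)$ after round $j$.
Let $\nu_k$ be the length of $Q(E)$ at the end of round $k$, with $\nu_0=0$.
Then
\[
\nu_k<2(i-k)\qquad(k=0,\dots,i-1).
\]
In particular, $\nu_{i-1}\le1$.
\end{claim}

\begin{proof}
We use induction on $k$.
There is nothing to prove if $\nu_k=0$, so let $k\ge1$ and $\nu_k\ge1$.
Consider the front entry of $Q(E)$ at the end of round $k$, and let $t\le k$ be the round in which it was appended.
(A vertex that is removed and appended again counts as a new entry.)
All entries now in the queue were appended in round $t$ or later.
By assumption they belong to $\{v_t,\dots,v_{i-1}\}$, and they are distinct by (I2).
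Hence
\begin{align}
\label{eq:queue}
\nu_k\le i-t=(i-k)+(k-t).
\end{align}
If $t=k$, we are done.
If $t<k$, then the entry under consideration stayed in the queue throughout rounds $t+1,\dots,k$.
In each of these rounds, four entries ahead of it were removed, and all of these were in the queue at the end of round $t$.
Together with the inductive hypothesis, this gives
\[
4(k-t)<\nu_t<2(i-t)=2(i-k)+2(k-t).
\]
Thus $k-t<i-k$, and~\eqref{eq:queue} yields $\nu_k<2(i-k)$.
\end{proof}

We now show that after $m$ rounds the labels cannot be improved by any acyclic policy.
The dual problem is not assumed to be feasible.

\begin{lemma}
\label{lem:settle}
Suppose that the algorithm completes all $m$ rounds, and let $\bs{y}^*$ be the final vector of labels.
Let $q$ be an acyclic policy such that $\bs{y}^q\le\bs{y}^*$, and such that $y^q(v)<y^*(v)$ for every vertex $v$ that is invalid at the end.
Then $\bs{y}^q=\bs{y}^*$.
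\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be a topological order of $D(q)$.
We prove the following statement by induction on $i$.
\begin{quote}
$(\ast)$\quad At all times from the end of round $i$ on, $v_i$ is valid and has the label $y^q(v_i)$.
\end{quote}
It suffices to show that $y(v_i)\le y^q(v_i)$ at the end of round $i$.
Indeed, labels never increase, so we then have $y^*(v_i)\le y(v_i)\le y^q(v_i)\le y^*(v_i)$.
Thus the label of $v_i$ equals $y^q(v_i)$ and never changes again, and $v_i$ is valid at the end by the assumption on $q$.
An invalid vertex cannot become valid without a change of its label, so $v_i$ is never invalid from the end of round $i$ on.

Let $E=q(v_i)$.
If $E$ is artificial, then $y(v_i)\le M=y^q(v_i)$ from the start.
Otherwise $E\in\cE'$ and $T(E)\subseteq\{v_1,\dots,v_{i-1}\}$.
For $j<i$, the inductive hypothesis says that $v_j$ is valid at all times after round $j$, so it is not appended to any queue after round $j$.
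By Claim~\ref{cl:queue}, $Q(E)$ has at most one entry at the end of round $i-1$.
During round $i$ all tails of $E$ are valid, and nothing is appended to $Q(E)$.
Hence $Q(E)$ is empty when the turn of $E$ in round $i$ reaches line~\ref{ln:test}.
By (I2) and the inductive hypothesis, at that moment
\[
s(E)=f_E(\bs{y})=f_E(\bs{y}^q)=y^q(v_i).
\]
Since the algorithm does not return in line~\ref{ln:early}, the turn ends with $y(v_i)\le s(E)=y^q(v_i)$.
This proves $(\ast)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
If the algorithm returns in line~\ref{ln:early}, then (b) holds by Lemma~\ref{lem:invariants}.
Suppose that it completes all $m$ rounds, and let $p$ and $\bs{y}^*$ be the final policy and labels.
By Claim~\ref{cl:valid}, Lemma~\ref{lem:settle} applies to $q=p$.
Hence $\bs{y}^*=\bs{y}^p$, and all vertices are valid by Claim~\ref{cl:valid} again.
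Line~\ref{ln:final} therefore tests whether some hyperarc is violated by $p$.
If none is, then (a) holds.

Otherwise the algorithm returns a violated hyperarc $E$, and we show that $E$ is blocked.
If it is not, then $v=h(E)$ is a vertex, and replacing $p(v)$ by $E$ gives an acyclic policy $q$.
We have $y^*(w)=f_{q(w)}(\bs{y}^*)$ for $w\ne v$, and $y^*(v)>f_{q(v)}(\bs{y}^*)$.
By~\eqref{eq:difference} for $q$ and induction along a topological order of $D(q)$, we obtain $\bs{y}^q\le\bs{y}^*$ and $y^q(v)<y^*(v)$.
As no vertex is invalid, this contradicts Lemma~\ref{lem:settle}.
Thus (b) holds.

It remains to bound the running time.
Building the lists, the initialization, and line~\ref{ln:final} take ${\rm O}(mn)$ time.
There are at most $mn$ turns, and each takes constant time apart from its call of \textsc{Invalidate}.
Such a call, including the recursion, takes constant time plus a constant for each removal from a list $L(u)$.
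The lists have at most $N\le mn$ entries initially, and each turn inserts at most four more.
So there are at most $5mn$ removals in total, and the running time is ${\rm O}(mn)$.
\end{proof}

\subsection{Computing the certificates}
\label{subsec:certificates}

We first treat outcome (b) of Proposition~\ref{prop:search}.
The following lemma is the only place where gains play a role.

\begin{lemma}
\label{lem:ray}
Let $p$ be an acyclic policy, and let $E\in\cE$ be violated and blocked by $p$.
In ${\rm O}(m+n+N)$ time and without division, we can find either a directed cycle of gain greater than one or a solution $\bs{r}$ of~\eqref{eq:farkas-dual}.
In the latter case, the dual constraints in the support of $\bs{r}$ form a minimal infeasible subsystem with at most $m+1$ inequalities.
\end{lemma}

\begin{proof}
If $E$ has a head $v$, find a path $P$ in $D(p)$ from $v$ to some $u\in T(E)$, and let $g$ be its weight.
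The path $P$ and the hyperarc $E$ form a directed cycle of gain $1/(g\,\gamma(E,u))$.
If $g\,\gamma(E,u)<1$, we return this cycle.
So assume that $h(E)=\emptyset$ or $g\,\gamma(E,u)\ge1$.
Let $\bs{e}_E$ be the unit vector of $E$, and put
\[
\hat{\bs{r}}=\bs{e}_E+\bs{x}^p(-\bs{a}_E).
\]
Note that $E\notin p(V)$, because $E$ is violated.
By Lemma~\ref{lem:policy}(b),
\begin{align}
\label{eq:ray}
\hat A\hat{\bs{r}}=\bs{0}\qquad\text{and}\qquad
\hat{\bs{c}}^T\hat{\bs{r}}=\ell(E)-\bs{a}_E^T\bs{y}^p=f_E(\bs{y}^p)-y^p(h(E))<0.
\end{align}

We show that $\hat{\bs{r}}\ge\bs{0}$.
If $h(E)=\emptyset$, this follows from $-\bs{a}_E\ge\bs{0}$ and $G_p\ge0$.
Otherwise, fix $w\in V$.
Since $D(p)$ is acyclic, appending $P$ maps the paths from $w$ to $v$ injectively to paths from $w$ to $u$.
Hence $G_p(w,u)\ge g\,G_p(w,v)$, and
\[
\hat r(p(w))=\sum_{u'\in T(E)}\gamma(E,u')G_p(w,u')-G_p(w,v)\ge\bigl(g\,\gamma(E,u)-1\bigr)G_p(w,v)\ge0.
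\]

The coefficient of $M$ in $\hat{\bs{c}}^T\hat{\bs{r}}$ is the sum of the artificial entries of $\hat{\bs{r}}$.
It is nonpositive by~\eqref{eq:ray}, so all these entries vanish.
The restriction $\bs{r}$ of $\hat{\bs{r}}$ to $\cE$ therefore satisfies~\eqref{eq:farkas-dual}.

The support of $\bs{r}$ lies in $p(V)\cup\{E\}$, and the columns indexed by $p(V)$ are linearly independent.
Thus every solution of $A\bs{r}'=\bs{0}$ supported within the support of $\bs{r}$ is a multiple of $\bs{r}$.
By Farkas' lemma, every proper subsystem of the constraints in this support is feasible.
\end{proof}

\begin{example}
In Example~\ref{ex:run} we have $-\bs{a}_{E_4}=(-1,0,1)^T$, and substitution gives $\bs{r}=(1,1,1,1)^T$.
Indeed, the four inequalities add up to $0\le-1$.
\end{example}

We next treat outcome (a).

\begin{lemma}
\label{lem:solution}
Let $p$ be an acyclic policy that violates no hyperarc of $\cE$.
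In ${\rm O}(m+n+N)$ time and with at most one division, we can find a certificate of type {\rm (i)} or {\rm (ii)}.
The vector $\bs{x}$ or $\bs{z}$ in this certificate is computed without division.
\end{lemma}

\begin{proof}
Write $\bs{y}^p=\bs{z}M+\bs{y}^0$ with real vectors $\bs{z}$ and $\bs{y}^0$.
By Lemma~\ref{lem:policy}(a), $\bs{z}\ge\bs{0}$.
For $E\in\cE$, let
\[
\alpha(E)=-\bs{a}_E^T\bs{z}\qquad\text{and}\qquad\beta(E)=\ell(E)-\bs{a}_E^T\bs{y}^0.
\]
Since $E$ is not violated, $\alpha(E)M+\beta(E)\ge0$.
Thus $\alpha(E)\ge0$, and $\beta(E)\ge0$ whenever $\alpha(E)=0$.
In particular, $A^T\bs{z}\le\bs{0}$.
Put
\begin{align}
\label{eq:lambda}
\lambda=\max\bigl(\{0\}\cup\{-\beta(E)/\alpha(E) : E\in\cE,\ \alpha(E)>0\}\bigr).
\end{align}
The fractions can be compared by cross-multiplication, so one division suffices.
Then $\alpha(E)\lambda+\beta(E)\ge0$ for all $E\in\cE$, which means that $\bs{y}=\bs{y}^0+\lambda\bs{z}$ is dual feasible.

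If $\bs{b}^T\bs{z}>0$, then $(\bs{z},\bs{y})$ is a certificate of type (ii).
Otherwise $\bs{b}^T\bs{z}=0$, because $\bs{b},\bs{z}\ge\bs{0}$.
Let $\hat{\bs{x}}=\bs{x}^p(\bs{b})$.
By Lemma~\ref{lem:policy}(b), we have $\hat{\bs{x}}\ge\bs{0}$, $\hat A\hat{\bs{x}}=\bs{b}$, and $\hat{\bs{c}}^T\hat{\bs{x}}=\bs{b}^T\bs{y}^p=\bs{b}^T\bs{y}^0$.
The last expression does not contain $M$, so the artificial entries of $\hat{\bs{x}}$ vanish.
The restriction $\bs{x}$ of $\hat{\bs{x}}$ to $\cE$ is therefore primal feasible, and $\bs{c}^T\bs{x}=\bs{b}^T\bs{y}^0=\bs{b}^T\bs{y}$.
Hence $(\bs{x},\bs{y})$ is a certificate of type (i).
\end{proof}

\begin{remark}
The algorithm is entirely division-free if $\bs{y}$ may be returned as a vector together with a common positive denominator.
If $\bs{y}$ must be explicit, a division cannot be avoided.
For the single constraint $-\gamma y\le-1$, a bounded number of additions, subtractions, multiplications, and comparisons yields one of finitely many polynomials in $\gamma$.
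All of these are smaller than $1/\gamma$ for small $\gamma>0$.
\end{remark}

\subsection{Proof of the main theorem (Theorem~\ref{thm:main})}
\label{subsec:proof}

\begin{proof}
Run \textsc{PolicySearch}$(A,\bs{c})$.
If it returns $(p,\nil)$, then Proposition~\ref{prop:search} and Lemma~\ref{lem:solution} give a certificate of type (i) or (ii).

If it returns $(p,E)$ with $E\in\cE$, apply Lemma~\ref{lem:ray}.
We either stop with a directed cycle of gain greater than one, or obtain a solution $\bs{r}$ of~\eqref{eq:farkas-dual}.
In the latter case it remains to decide the feasibility of the primal problem, which does not depend on $\bs{c}$.
For this we run \textsc{PolicySearch}$(A,\bs{0})$.
If this second run returns a hyperarc, then Lemma~\ref{lem:ray} gives a directed cycle of gain greater than one, because~\eqref{eq:farkas-dual} has no solution for the zero cost vector.
Otherwise Lemma~\ref{lem:solution} gives a primal feasible $\bs{x}$ or a solution $\bs{z}$ of~\eqref{eq:farkas-primal}.
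Together with $\bs{r}$, this is a certificate of type (iii) or (iv).

If $A$ is gainfree, no cycle is returned, so the output is always a certificate.
The total time is ${\rm O}(mn)$, since $N\le mn$.
The only division is the one in~\eqref{eq:lambda}.

Finally, suppose that the input is rational.
By Claim~\ref{cl:valid}, every label is an entry of $\bs{y}^p$ for some acyclic policy $p$.
The entries of $\bs{y}^p$, $\bs{x}^p(\bs{b})$, and $\bs{x}^p(-\bs{a}_E)$ solve nonsingular linear systems whose coefficients come from the input, so they have polynomial bit length.
The weight $g$ in Lemma~\ref{lem:ray} is a product of fewer than $m$ input numbers.
All other numbers, including the sums $s(E)$, are obtained from these numbers and the input by a constant number of layers of operations, each being a single arithmetic operation or a sum of at most $m+1$ terms.
They too have polynomial bit length, so the algorithm is strongly polynomial.
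\end{proof}

\section{Discussions}
\label{sec:discussions}

We show in Subsection~\ref{subsec:lower} that the bound of Theorem~\ref{thm:main} is optimal, and we consider integer solutions in Subsection~\ref{subsec:integer}.

\subsection{Optimality of the running time}
\label{subsec:lower}

The following elementary bound holds for all shapes of the matrix, and even if no certificate is required.
It applies to~\eqref{eq:primal} as well, because for $\bs{b}=\bs{0}$ the primal problem has an optimal solution if and only if the dual is feasible.

\begin{proposition}
\label{prop:lower}
Let $m,n\ge2$.
Every algorithm that decides the feasibility of unit Horn systems with $m$ variables and $n$ inequalities, with error probability at most $1/3$, inspects $\Omega(mn)$ entries of $A$ in expectation on some input.
\end{proposition}

\begin{proof}
We give a system with at least $mn/8$ entries such that changing any one of them, within the class of unit Horn systems, reverses the answer.
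A run that does not inspect the changed entry behaves identically on the two inputs.
So on the given system each of these entries is inspected with probability at least $1/3$, which proves the bound.

If $n\ge2m$, take the inequalities $y_i\le1$ for $i=1,\dots,m$ and $n-m$ copies of $-\sum_{i}y_i\le-m$.
This system is feasible.
It becomes infeasible if any of the $m(n-m)\ge mn/2$ entries $-1$ is changed to $0$.

If $n<2m$, let $k=\min\{\lfloor m/2\rfloor,n-1\}$.
Take the $k+1$ inequalities
\[
y_1\le0,\qquad y_{i+1}-y_i\le0\quad(1\le i<k),\qquad -y_k\le-1,
\]
and pad with inequalities $0\le0$.
This system is infeasible, and it becomes feasible if one of the $k+1$ inequalities is dropped.
Changing the coefficient of some $y_j$ with $j>k$ from $0$ to $-1$ in one of them has the same effect, since $y_j$ occurs nowhere else.
There are $(m-k)(k+1)\ge(m/2)(n/4)$ such entries.
\end{proof}

\subsection{Integer versions}
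\label{subsec:integer}

For integral data our algorithm produces integral certificates.

\begin{corollary}
\label{cor:integer}
If $A$, $\bs{b}$, and $\bs{c}$ are integral, then problems~\eqref{eq:primal} and~\eqref{eq:dual} with integer variables admit a division-free ${\rm O}(mn)$-time certifying algorithm.
In particular, so does the integer feasibility of unit-positive Horn systems with integral right-hand sides.
\end{corollary}

\begin{proof}
All coefficients $\gamma(E,u)$ are positive integers, so $A$ is gainfree and every matrix $G_p$ is integral.
Hence the vectors $\bs{r}$, $\bs{x}$, $\bs{z}$, and $\bs{y}^0$ in Lemmas~\ref{lem:ray} and~\ref{lem:solution} are integral.
A positive $\alpha(E)$ is at least one, so we may replace~\eqref{eq:lambda} by $\lambda=\max(\{0\}\cup\{-\beta(E):E\in\cE\})$.
Then $\bs{y}$ is integral as well.
An integral certificate of type (i)--(iv) certifies the same outcome for the integer problems.
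\end{proof}

For rational gainfree matrices, the integer feasibility of~\eqref{eq:dual} is NP-complete by a reduction of Lagarias~\cite{Lag85}, as noted in~\cite{KiM23}.
That left open the existence of a pseudo-polynomial algorithm, that is, one whose running time is polynomial in $m$, $n$, and the largest absolute value of a numerator or denominator in the input.
The classical encoding of truth assignments by residues, due to Stockmeyer and Meyer~\cite{StM73}, rules this out unless ${\rm P}={\rm NP}$.

\begin{theorem}
\label{thm:strong}
Deciding whether $A^T\bs{y}\le\bs{c}$ has an integer solution, for a rational gainfree Leontief matrix $A$ and a rational vector $\bs{c}$, is strongly NP-complete.
This holds even if each inequality has two variables and each directed cycle has gain one.
\end{theorem}

\begin{proof}
The integer feasibility of rational linear systems is in NP~\cite{Sch98}.
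For hardness, take a 3-CNF formula with $k$ variables in which each clause has three distinct variables.
Let $\pi_1,\dots,\pi_k$ be the first $k$ primes, which are ${\rm O}(k^2)$.
We use one main integer variable $t$.
For integers $q\ge2$ and $\sigma\le\tau$, let $R(q,\sigma,\tau)$ be the pair of inequalities
\[
w-\frac{1}{q}\,t\le-\frac{\sigma}{q},\qquad t-qw\le\tau,
\]
where $w$ is a new integer variable.
Given $t$, a suitable $w$ exists if and only if $t$ is congruent modulo $q$ to one of $\sigma,\dots,\tau$.

For each $i=1,\dots,k$ we impose $R(\pi_i,0,1)$, and we interpret $t\bmod\pi_i$ as the truth value of the $i$th variable.
For each clause, let $q$ be the product of the primes of its three variables.
Let $a\in\{0,\dots,q-1\}$ be the residue that encodes the unique assignment of these variables falsifying the clause.
We impose $R(q,a+1,a+q-1)$, which says that $t\not\equiv a\pmod q$.
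By the Chinese remainder theorem, the system has an integer solution if and only if the formula is satisfiable.

Each inequality has exactly one positive coefficient, equal to one.
Each new variable $w$ occurs only in its own pair.
Thus every directed cycle consists of the two hyperarcs of one pair and has gain $1/(q\cdot q^{-1})=1$.
All numerators and denominators are ${\rm O}(k^6)$ in absolute value.
\end{proof}

This is consistent with the pseudo-polynomial algorithm of Hochbaum and Naor~\cite{HoN94} for monotone inequalities in two variables.
Its running time depends on the ranges of the variables, and the value of $t$ above may have to be exponentially large.

\section{Conclusion}
\label{sec:conclusion}

We have shown that LP problems with gainfree Leontief substitution systems can be solved, with a certificate for every outcome, in ${\rm O}(mn)$ time.
This determines their worst-case complexity in terms of the dimensions of the constraint matrix.

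Our result does not determine the complexity in terms of the number $N$ of nonzero entries.
If every column has a bounded number of nonzero entries, then ${\rm O}(mn)$ is the same as the ${\rm O}(mN)$ cost of plain value iteration.
It remains open whether the almost linear bound of~\cite{HLLZ26} for DC systems extends to gainfree Leontief substitution systems.
We do not know an ${\rm O}(N^{2-\varepsilon})$ bound even for unit Horn systems with three variables per inequality.

\end{document}
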